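\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sac}{\operatorname{Sac}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Bq}{\operatorname{Bq}}

\begin{document}
\title{The Yule-$\Lambda$ Nested Coalescent: Shape of the Gene Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.5in}
\begin{abstract}
We consider the gene tree of the Yule-$\Lambda$ nested coalescent, with one individual sampled from each species and multiple mergers resolved at random. We prove that, for every $\Lambda$, every speciation rate and every age of the species tree, the gene tree is on average strictly less balanced than the species tree, as measured by the Sackin index, the number of cherries or the number of balanced quartets. For Kingman's coalescent, an effect of this kind was found in simulations by Stadler, Degnan and Rosenberg. We also show that the shape has a phase transition at $c_*=\int x^{-1}\Lambda(dx)$. With $s$ species and speciation rate $c<c_*$, a typical leaf has depth asymptotic to $\kappa\log s$, where $\kappa$ is strictly larger than the Yule constant $2$. If $c>c_*$ and $\Lambda(\{1\})=0$, the depth is asymptotic to $c_*(c-c_*)c^{-2}(\log s)^2$, and the splits obey the square-root law that Aldous observed in published phylogenies.
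\end{abstract}

\section{Introduction}
The genealogy of a gene need not agree with the tree of the species from which the gene was sampled. We ask how the two trees differ in shape when the species tree is a Yule tree and the gene lineages follow a $\Lambda$-coalescent. We begin by recalling the $\Lambda$-coalescent and earlier work on the question.

\subsection{The $\Lambda$-coalescent}
Let $\Lambda$ be a probability measure on $[0,1]$, and let $X$ have law $\Lambda$. In the $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, each set of $k$ out of $b$ lineages merges at rate
$$\lambda_{b,k}=E\left[X^{k-2}(1-X)^{b-k}\right],\qquad 2\leqslant k\leqslant b.$$
The restriction of the process to a subset of the lineages is again a $\Lambda$-coalescent, and two given lineages merge at rate $1$. The case $\Lambda=\delta_0$ is Kingman's coalescent.

In a \emph{$p$-merger}, the lineages are marked independently with probability $p$, and the marked lineages are merged. The $\Lambda$-coalescent is obtained by performing $p$-mergers at rate $p^{-2}\Lambda(dp)$ for $p\in(0,1]$, and by merging each pair at the additional rate $\Lambda(\{0\})$. Put
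$$c_*=E[1/X]\in[1,\infty].$$
When $c_*$ is finite, it is the rate at which a given lineage is marked.

\subsection{Nested Coalescents and Tree Balance}
In a nested coalescent \cite{BDLS}, species merge as time runs backwards, and gene lineages can merge only within a species. The number of lineages in the nested Kingman coalescent was studied in \cite{BRSS,LSch}. Gui \cite{Gui1,Gui2} took the species tree to be a Yule tree with rate $c$. It is shown in \cite{Gui2} that, for $c<c_*<\infty$ and one individual per species, the number of lineages in a species converges to the unique solution with finite mean of a recursive distributional equation. For $c>c_*$, the minimal solution has infinite mean. These papers count the lineages. Our subject is the tree that the lineages form.

The \emph{Yule--Harding tree} on $k$ leaves is built by repeatedly joining a uniformly chosen pair. Its root splits the leaves into $i$ and $k-i$, with $i$ uniform on $\{1,\dots,k-1\}$, and the two subtrees are independent Yule--Harding trees. This is the shape of Kingman's coalescent, of the Yule tree and of the reconstructed tree of a birth--death process. A typical leaf has depth about $2\log k$.

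Published phylogenies are less balanced than this \cite{Ald01,BF}. Aldous \cite{Ald01} observed that when a clade of size $n$ splits, the median size of the smaller part is roughly $\sqrt n$. His critical beta-splitting model \cite{Ald96,AJ} has this property and has leaf depth of order $(\log n)^2$, but it is defined by its split probabilities and not by an evolutionary mechanism. Depth of the same order has also been found in an age-dependent branching model \cite{KS}.

Stadler, Degnan and Rosenberg \cite{SDR} pointed out that published trees are often gene trees. They simulated Kingman's coalescent inside birth--death species trees and found that the gene trees were less balanced than the species trees. They confirmed this by an exact calculation for four species, and we know of no proof for larger trees. The effect is delicate. Both levels of their model are Yule--Harding, and the gene tree is exactly Yule--Harding if coalescence is either instantaneous or absent below the root.

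\subsection{Definition of the Gene Tree}
Time is measured backwards from the present. We sample one individual from each species. Lineages in the same species follow the $\Lambda$-coalescent, independently in different species. Whenever $k\geqslant3$ lineages merge, we record the merger as an independent Yule--Harding tree on these $k$ lineages. The lineages that remain at the top of the species tree are joined in the same way. The result is a binary tree, the \emph{gene tree}. For $\Lambda=\delta_0$, it is the usual gene tree of the multispecies coalescent. We use two versions of the species tree.

\medskip\noindent\textbf{Fixed age.} Let $c(\cdot)$ be a continuous positive function on $[0,\infty)$. The species tree $\cS^t$ grows from one species at time $t$, and each species splits in two at rate $c(u)$ at time $u$. We write $\cG^t$ for the gene tree. Allowing $c$ to vary covers the reconstructed trees of birth--death processes with incomplete sampling, conditioned to be nonempty \cite{NMH,LSt}.

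\medskip\noindent\textbf{Fixed number of species.} This is the model of \cite{Gui2}. There are $s$ species at time $0$. While $k\geqslant2$ species remain, a uniformly chosen pair merges at rate $ck$. The last species ends at rate $c$. We write $\cG_s$ for the gene tree.

\subsection{Main Results for the Shape of the Gene Tree}
For an internal vertex $v$ of a binary tree $T$, let $L_v$ and $R_v$ be the numbers of leaves in its two daughter clades. The \emph{depth} of a leaf is its number of ancestors. Three standard measures of balance (see \cite{Fis}) are the following.
\begin{itemize}
\item The Sackin index $\Sac(T)=\sum_v(L_v+R_v)$ is the sum of the depths of the leaves.
\item $\Ch(T)$ is the number of cherries, that is, of vertices with $L_v=R_v=1$.
\item $\Bq(T)=\sum_v\binom{L_v}2\binom{R_v}2$ is the number of sets of four leaves that span a balanced tree.
\end{itemize}
An unbalanced tree has large $\Sac$ and small $\Ch$ and $\Bq$. We treat all three through one family of statistics. For $\ba=(a_1,\dots,a_4)\in[0,1]^4$, let $A(x)=\prod_{k=1}^4(1-a_kx)$, and define $\Psi_\ba$ and $I_\ba$ by
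\begin{equation}\label{Psi}
\sum_{i,j\geqslant1}\Psi_\ba(i,j)\,x^{i-1}y^{j-1}=\frac{(x-y)^2}{A(x)A(y)},\qquad I_\ba(T)=\sum_v\Psi_\ba(L_v,R_v).
\end{equation}
Setting $x=y$ shows that $\sum_{i+j=n}\Psi_\ba(i,j)=0$ for each $n$. Hence $I_\ba$ has mean zero for the Yule--Harding tree of any size.

\begin{Theo}\label{T1}
For every $\Lambda$, every $c(\cdot)$, every $t>0$ and every $\ba\in[0,1]^4$,
$$E[I_\ba(\cG^t)]>0=E[I_\ba(\cS^t)].$$
\end{Theo}

\begin{Cor}\label{C2}
For every $\Lambda$, every $c(\cdot)$ and every $t>0$,
$$E[\Sac(\cG^t)]>E[\Sac(\cS^t)],\qquad E[\Ch(\cG^t)]<E[\Ch(\cS^t)],\qquad E[\Bq(\cG^t)]<E[\Bq(\cS^t)].$$
\end{Cor}

These results are proved in Section \ref{S2}. The proof has two steps. First, the size of a lineage is always a mixture of geometric variables, whereas the size of a clade of the species tree is exactly geometric. This gives a quadratic inequality for two lineages from different species. Second, that inequality survives every merger that follows.

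The next theorem, proved in Section \ref{S3}, gives the size of the imbalance in a large tree. It shows that the threshold $c_*$ found in \cite{Gui2} separates two kinds of tree shape.

\begin{Theo}\label{T3}
Let $D_s$ be the depth of a uniformly chosen leaf of $\cG_s$. The following limits hold in probability as $s\to\infty$.
\begin{enumerate}
\item[(i)] If $c<c_*\leqslant\infty$, then $D_s/\log s\to\kappa$ for a constant $\kappa=\kappa(c,\Lambda)$ with $2<\kappa<\infty$.
\item[(ii)] If $c>c_*$ and $\Lambda(\{1\})=0$, then $D_s/(\log s)^2\to c_*(c-c_*)/c^2$.
\item[(iii)] If $c=c_*$ and $\Lambda(\{1\})=0$, then $D_s/\log s\to\infty$ and $D_s/(\log s)^2\to0$. If moreover $\Lambda$ is the Beta$(2-\alpha,\alpha)$ distribution with $0<\alpha<1$, then $D_s/(\log s\log\log s)\to2/(1-\alpha)$.
\end{enumerate}
\end{Theo}

Part (i) covers Kingman's coalescent for every $c$. Above the threshold, the gene tree also follows the square-root law.

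\begin{Theo}\label{T4}
Suppose that $c>c_*$ and $\Lambda(\{1\})=0$. Choose a leaf of $\cG_s$ uniformly, and then choose one of its ancestors $V$ uniformly. As $s\to\infty$,
$$\frac{\log\min(L_V,R_V)}{\log(L_V+R_V)}\to_d\mathrm{Uniform}[0,1].$$
\end{Theo}

The limit has median $1/2$, and it is the same as in the critical beta-splitting model. Theorem \ref{T4} is proved in Section \ref{S4}.

We note the limits of these results. Theorem \ref{T1} and Corollary \ref{C2} average over the number of species in a tree of given age. We do not prove them conditionally on that number, and for a prescribed number of species we have only asymptotic results. We do not treat the Colless index. Finally, Theorem \ref{T3}(ii), (iii) and Theorem \ref{T4} concern the binary tree. Before the mergers are resolved, a typical leaf in these regimes has only $O(\log s)$ ancestors.

\section{Imbalance of the Gene Tree at a Fixed Age}\label{S2}
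The \emph{size} of a lineage is the number of sampled individuals descended from it. A \emph{configuration} is a finite multiset $\cN=\{i_1,\dots,i_b\}$ of sizes. For all random configurations below, the total size has finite moments of every order.

Let $\cN_t$ be the configuration at the top of $\cS^t$, just before the final joining. Let $N_t$ be its number of lineages and $n_t$ its total size. Put $\Gamma(u,t)=\int_u^tc(v)\,dv$. Then $n_t$ is geometric with mean $e^{\Gamma(0,t)}$. The expected number of species of $\cS^t$ at time $u$ is $e^{\Gamma(u,t)}$, and each of them carries a copy of $\cN_u$.

Write $\cN^{[u]}$ for the result of running the $\Lambda$-coalescent from $\cN$ for time $u$, and $\mathcal L$ for the generator. Let $\cN_u'$ be an independent copy of $\cN_u$. If $F$ is bounded by a polynomial in the total size, then conditioning on the oldest speciation gives
\begin{equation}\label{int}
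E[F(\cN_t)]=e^{-\Gamma(0,t)}F(\{1\})+\int_0^tc(u)e^{-\Gamma(u,t)}E\left[F\big((\cN_u\cup\cN_u')^{[t-u]}\big)\right]du,
\end{equation}
and hence
\begin{equation}\label{ode}
\frac d{dt}E[F(\cN_t)]=E[\mathcal LF(\cN_t)]+c(t)\big(E[F(\cN_t\cup\cN_t')]-E[F(\cN_t)]\big).
\end{equation}
For example, let $\mu_k(t)$ be the expectation of $\sum_l\binom{i_l}k$ for $\cN_t$. Then $\mu_1(t)=E[n_t]$ and
\begin{equation}\label{mu2}
\mu_2'(t)=(c(t)-1)\mu_2(t)+E\binom{n_t}2,\qquad\mu_2(0)=0.
\end{equation}

Fix $\ba$ and write $\Psi=\Psi_\ba$. We may assume that $a_1\leqslant a_2\leqslant a_3\leqslant a_4$. By (\ref{Psi}), $\Psi$ is symmetric and $|\Psi(i,j)|\leqslant2i^3j^3$. For a probability measure $\xi$ on the closed unit disc, put $\xi_i=\int v^i\xi(dv)$ and
$$\Pi_\xi(\cN)=\prod_l\xi_{i_l},\qquad W_{\xi,k}(\cN)=\sum_{l:\,i_l=k}\ \prod_{h\ne l}\xi_{i_h},\qquad Q_\xi(\cN)=\sum_{l\ne l'}\Psi(i_l,i_{l'})\prod_{h\ne l,l'}\xi_{i_h}.$$
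The last sum is over ordered pairs. If $\tilde\cN$ is obtained from $\cN$ by a $p$-merger, then expanding the product shows that
\begin{equation}\label{dual}
E[\Pi_\xi(\tilde\cN)\mid\cN]=\int\Pi_{(1-p)\xi+p\delta_v}(\cN)\,\xi(dv).
\end{equation}
This is the familiar duality between the $\Lambda$-coalescent and the $\Lambda$-Fleming--Viot process \cite{BLG}.

We will twice use the following approximation. Let $\Lambda_\epsilon$ be the law of $\max(X,\epsilon)$. The $\Lambda_\epsilon$-coalescent performs a Poisson number of $p$-mergers in any finite time. As $\epsilon\to0$, its rates converge to those of the $\Lambda$-coalescent, and so do its transition probabilities from any configuration.

\subsection{The Size of a Lineage}
Call $(f_k)_{k\geqslant1}$ a \emph{moment sequence} if $f_k=\int x^{k-1}\rho(dx)$ for some finite measure $\rho$ on $[0,1]$. By Hausdorff's theorem, moment sequences are closed under mixtures and termwise limits. By \cite[Theorem 1]{LP}, a real sequence $(f_k)$ is a moment sequence if and only if $f(z)=\sum_{k\geqslant1}f_kz^k$ extends analytically to $\mathbb C\setminus[1,\infty)$ with $\operatorname{Im}z\cdot\operatorname{Im}f(z)\geqslant0$. Functions with this property are called Pick functions. Composition of Pick functions is used for related compound distributions in \cite[Section 3]{LP}.

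\begin{Lemma}\label{Lmix}
For every $t\geqslant0$ and every probability measure $\xi$ on $[0,1]$, the numbers $w_k=E[W_{\xi,k}(\cN_t)]$ form a moment sequence.
\end{Lemma}
\begin{proof}
Call a random configuration $\cN$ \emph{good} if, for all $\xi$ on $[0,1]$ and all $y\in[0,1]$, the coefficients of $z,z^2,\dots$ in
$$f(z)=E\left[\Pi_{(1-y)\xi+y\delta_z}(\cN)\right]$$
form a moment sequence. Each coefficient is the expectation of a bounded function of $\cN$. Goodness is therefore preserved by mixtures and by convergence in distribution. The configuration $\{1\}$ is good.

By (\ref{dual}), a $p$-merger replaces $f$ by a mixture of functions of the same form, with other values of $\xi$ and $y$. So $p$-mergers preserve goodness. By the approximation above, $\cN^{[u]}$ is good whenever $\cN$ is good.

Taking the union of a geometric number of independent copies of $\cN$ replaces $f$ by $(1-\beta)f/(1-\beta f)$ for some $\beta\in[0,1)$. Suppose that $\cN$ is good. Then $f$ is a Pick function, and it is nondecreasing and at most $1$ on $(-\infty,1)$. Off the real axis, $f$ is not real unless it is constant. Thus $1-\beta f$ has no zero in $\mathbb C\setminus[1,\infty)$, and the new function is again a Pick function. So geometric unions preserve goodness.

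Now round all speciation times of $\cS^t$ down to multiples of $t/K$. The top configuration of the rounded tree is obtained from $\{1\}$ by alternating geometric unions and runs of the coalescent, so it is good. Given the species tree, the law of the top configuration is continuous in the branch lengths. Letting $K\to\infty$ shows that $\cN_t$ is good. Finally, for $k\geqslant1$, the coefficient of $z^k$ in $\Pi_{(1-y)\xi+y\delta_z}(\cN_t)$ is at most $yN_t$, and after division by $y$ it tends to $W_{\xi,k}(\cN_t)$ as $y\to0$. The result follows by dominated convergence.
\end{proof}

Let $\rho$ be the measure that represents $(w_k)$. Since $\sum k^3w_k<\infty$, it has no atom at $1$, and (\ref{Psi}) gives
\begin{equation}\label{Delta}
\Delta_\xi(t):=\sum_{i,j\geqslant1}\Psi(i,j)w_iw_j=\iint\frac{(x-y)^2}{A(x)A(y)}\,\rho(dx)\rho(dy)\geqslant2(w_1w_3-w_2^2)\geqslant0.
\end{equation}
Here we used $0<A\leqslant1$ on $[0,1)$ and $\iint(x-y)^2\rho(dx)\rho(dy)=2(w_1w_3-w_2^2)$.

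\subsection{The Effect of a Merger}
Put $[a,a']_i=\sum_{k=0}^{i-1}a^k(a')^{i-1-k}$, and abbreviate $[a_k,a_l]_i$ to $[kl]_i$. We claim that
\begin{equation}\label{minor}
(a_3-a_1)(a_4-a_2)\Psi(i,j)=[12]_i[34]_j+[34]_i[12]_j-[14]_i[23]_j-[23]_i[14]_j.
\end{equation}
Indeed, let $x_k=1-a_kx$ and $y_k=1-a_ky$, so that $\sum_i[kl]_ix^{i-1}=1/(x_kx_l)$. The generating function of the right-hand side is $(x_3y_1-x_1y_3)(x_4y_2-x_2y_4)/(A(x)A(y))$. The claim follows because $x_ky_l-x_ly_k=(a_l-a_k)(x-y)$.

Let $\theta$ be the law of the random measure that equals $(1-\tau)\delta_{a_1}+\tau\delta_{a_2}$ or $(1-\tau)\delta_{a_3}+\tau\delta_{a_4}$, each with probability $1/2$, where $\tau$ is uniform on $[0,1]$.

\begin{Lemma}\label{Lkey}
If $\cN=\{i_1,\dots,i_b\}$ has $b\geqslant2$ lineages and total size $n$, then
$$\sum_{l=1}^b\Psi(n-i_l,i_l)\geqslant\int Q_\eta(\cN)\,\theta(d\eta).$$
\end{Lemma}
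\begin{proof}
By continuity, we may assume that the $a_k$ are distinct. Regard $G(\eta)=\Pi_\eta(\cN)$ as a polynomial on the simplex of probability measures on $\{a_1,\dots,a_4\}$. Let $\partial_{kl}$ be the derivative in the direction $(\delta_{a_l}-\delta_{a_k})/(a_l-a_k)$, so that $\partial_{kl}\eta_i=[kl]_i$. Let $\langle\cdot\rangle_{kl}$ denote the average over the edge from $\delta_{a_k}$ to $\delta_{a_l}$. Put
$$G_1=\partial_{12}\partial_{34}G,\qquad G_2=\partial_{14}\partial_{23}G,\qquad\omega=(a_3-a_1)(a_4-a_2)>0.$$
By (\ref{minor}), we have $\omega Q_\eta=2(G_1(\eta)-G_2(\eta))$, and so
$$\omega\int Q_\eta\,\theta(d\eta)=\langle G_1-G_2\rangle_{12}+\langle G_1-G_2\rangle_{34}.$$
On the other hand,
$$\sum_l[12]_{n-i_l}[34]_{i_l}=\frac{\partial_{34}G(\delta_{a_2})-\partial_{34}G(\delta_{a_1})}{a_2-a_1}=\langle G_1\rangle_{12},$$
and the other three terms of (\ref{minor}) are handled in the same way. Therefore
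$$\omega\sum_l\Psi(n-i_l,i_l)=\langle G_1\rangle_{12}+\langle G_1\rangle_{34}-\langle G_2\rangle_{14}-\langle G_2\rangle_{23}.$$
It remains to prove that
\begin{equation}\label{edges}
\langle G_2\rangle_{12}+\langle G_2\rangle_{34}-\langle G_2\rangle_{14}-\langle G_2\rangle_{23}\geqslant0.
\end{equation}
Use the coordinates $z_k=\eta([a_{k+1},1])$ for $k=1,2,3$. Then $\eta_i=a_1^i+\sum_kz_k(a_{k+1}^i-a_k^i)$, so $G_2$ is a polynomial in $z_1,z_2,z_3$ with nonnegative coefficients. The four edges in (\ref{edges}) are $(\tau,0,0)$, $(1,1,\tau)$, $(\tau,\tau,\tau)$ and $(1,\tau,0)$. For the monomial $z_1^hz_2^jz_3^k$, the left-hand side of (\ref{edges}) is
$$\frac{\one_{\{j=k=0\}}}{h+1}+\frac1{k+1}-\frac1{h+j+k+1}-\frac{\one_{\{k=0\}}}{j+1}.$$
This is clearly nonnegative if $k\geqslant1$. It is at least $1-\frac12-\frac12$ if $k=0$ and $j\geqslant1$, and it is zero if $j=k=0$.
\end{proof}

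Let $\mathcal M$ be the set of probability measures on $[a_1,1]$. For a random configuration $\cN$, define
$$q(\cN)=\inf_{\xi\in\mathcal M}E[Q_\xi(\cN)].$$

\begin{Lemma}\label{Lprop}
For every $\Lambda$ and every $u\geqslant0$, we have $q(\cN^{[u]})\geqslant e^{-u}q(\cN)$.
\end{Lemma}
\begin{proof}
Let $\tilde\cN$ be obtained from a fixed $\cN=\{i_1,\dots,i_b\}$ by a $p$-merger, and let $\xi\in\mathcal M$. By (\ref{dual}), the pairs of two unmarked lineages contribute
$$(1-p)^2\int Q_{(1-p)\xi+p\delta_v}(\cN)\,\xi(dv)$$
to $E[Q_\xi(\tilde\cN)]$. Every other pair consists of the lineage formed from the marked ones and an unmarked lineage $l$. Let $S$ be the set consisting of $l$ and the marked lineages, and let $i_S=\sum_{h\in S}i_h$. These pairs contribute
$$2\sum_{|S|\geqslant2}p^{|S|-1}(1-p)^{b-|S|+1}\prod_{h\notin S}\xi_{i_h}\sum_{l\in S}\Psi(i_S-i_l,i_l).$$
Apply Lemma \ref{Lkey} to each $S$, and then sum over the sets $S$ that contain a given pair. The last display is at least
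$$2p(1-p)\int Q_{(1-p)\xi+p\eta}(\cN)\,\theta(d\eta).$$
All the measures that appear are in $\mathcal M$, and $(1-p)^2+2p(1-p)=1-p^2$. Taking expectations over a random $\cN$ gives $q(\tilde\cN)\geqslant(1-p^2)q(\cN)$, whatever the sign of $q(\cN)$.

For the $\Lambda_\epsilon$-coalescent, the product of the factors $1-p^2$ over the mergers in $[0,u]$ has expectation $\exp(-u\int p^2\cdot p^{-2}\Lambda_\epsilon(dp))=e^{-u}$. This proves the lemma for $\Lambda_\epsilon$. Letting $\epsilon\to0$ for each fixed $\xi$, with dominated convergence, proves it for $\Lambda$.
\end{proof}

From now on, write $q(t)=q(\cN_t)$ and $\Delta(t)=\inf_{\xi\in\mathcal M}\Delta_\xi(t)$.

\begin{Lemma}\label{Lq}
For every $t>0$,
\begin{equation}\label{qlow}
q(t)\geqslant2\int_0^tc(u)e^{-\Gamma(u,t)-(t-u)}\Delta(u)\,du>0.
\end{equation}
\end{Lemma}
\begin{proof}
Sorting the pairs according to whether they come from the same copy gives
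$$E[Q_\xi(\cN_u\cup\cN_u')]=2E[\Pi_\xi(\cN_u)]\,E[Q_\xi(\cN_u)]+2\Delta_\xi(u)\geqslant2\Delta(u)-2q(u)^-,$$
because $0\leqslant\Pi_\xi\leqslant1$. Also $Q_\xi(\{1\})=0$. By (\ref{int}) and Lemma \ref{Lprop},
$$q(t)\geqslant2\int_0^tc(u)e^{-\Gamma(u,t)-(t-u)}\big(\Delta(u)-q(u)^-\big)\,du.$$
The function $q$ is locally bounded, and $\Delta\geqslant0$ by (\ref{Delta}). Gronwall's inequality gives $q^-=0$, which proves the first inequality in (\ref{qlow}).

It remains to show that $\Delta(u)>0$ for all small $u>0$. Let $u\to0$. For every $\xi$, we have
$$w_1\geqslant P(n_u=1)=1-o(1),\qquad w_2\leqslant\mu_2(u)\sim\tfrac12c(0)u^2,\qquad w_3\geqslant P(\cN_u=\{3\}),$$
where we used (\ref{mu2}). The event $\cN_u=\{3\}$ requires exactly two speciations, whose times $u_1<u_2$ have joint density $2c(0)^2(1+o(1))$. Put $x=u_2-u_1$ and $y=u-u_2$. If $\Lambda\ne\delta_0$, then $\lambda_{3,3}>0$, and the three lineages have merged by time $u$ with probability at least $\lambda_{3,3}y(1+o(1))$. So $P(\cN_u=\{3\})$ is at least a constant times $u^3$. If $\Lambda=\delta_0$, they have merged with probability $(xy+\frac32y^2)(1+o(1))$, and integration gives $P(\cN_u=\{3\})\sim\frac13c(0)^2u^4$. Since $\frac13>\frac14$, the bound (\ref{Delta}) shows in both cases that $\Delta(u)>0$ for small $u$.
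\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C2}}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $Y(\cN)$ be the expected sum of $\Psi(L_v,R_v)$ over the vertices created when the lineages of $\cN$ are joined by a Yule--Harding tree. We can realize this tree by running Kingman's coalescent from $\cN$. The sum then increases at mean rate $\frac12Q_{\delta_1}$, evaluated at the current configuration. Applying Lemma \ref{Lprop} with $\Lambda=\delta_0$ gives
\begin{equation}\label{Y}
E[Y(\cN)]\geqslant\frac12\int_0^\infty e^{-u}q(\cN)\,du=\frac12q(\cN).
\end{equation}
Let $\cN^{(p)}$ consist of the lineages of $\cN$ that are marked in a $p$-merger. Then
$$E[Q_\xi(\cN^{(p)})]=p^2E[Q_{p\xi+(1-p)\delta_1}(\cN)],$$
so $q(\cN^{(p)})\geqslant p^2q(\cN)$. Therefore the mean rate at which one species contributes to $I_\ba$ at time $u$ is
$$\frac12\Lambda(\{0\})E[Q_{\delta_1}(\cN_u)]+\int_{(0,1]}E[Y(\cN_u^{(p)})]\,p^{-2}\Lambda(dp)\geqslant\frac12q(u).$$
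By (\ref{Y}) and Lemma \ref{Lq}, the final joining makes a nonnegative mean contribution. Summing over species, we obtain
\begin{equation}\label{main}
E[I_\ba(\cG^t)]\geqslant\frac12\int_0^te^{\Gamma(u,t)}q(u)\,du,
\end{equation}
which is positive by Lemma \ref{Lq}. Given its number of leaves, $\cS^t$ has the Yule--Harding shape, so $E[I_\ba(\cS^t)]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $T$ have $n$ leaves, and let $H_k=\sum_{j\leqslant k}1/j$. By (\ref{minor}),
$$(1-r)^2\Psi_{(r,r,1,1)}(i,j)=ij(r^{i-1}+r^{j-1})-2\,[r,1]_i\,[r,1]_j.$$
The integral of the right-hand side over $r\in[0,1]$ is $i+j-2\big((i+j)H_{i+j}-iH_i-jH_j\big)$. The terms with harmonic numbers telescope over the tree, so
\begin{equation}\label{sac}
\int_0^1(1-r)^2I_{(r,r,1,1)}(T)\,dr=\Sac(T)-2n(H_n-1).
\end{equation}
Next, (\ref{Psi}) gives
$$\Psi_{(0,0,0,1)}(i,j)=\one_{\{i=1\}}+\one_{\{j=1\}}-\one_{\{i=2\}}-\one_{\{j=2\}}-2\cdot\one_{\{i=j=1\}},$$
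so $I_{(0,0,0,1)}(T)=(n-3\Ch(T))\one_{\{n\geqslant3\}}$. Finally, writing $x-y=x(1-y)-y(1-x)$ in (\ref{Psi}) gives
$$\Psi_{(1,1,1,1)}(i,j)=i\binom j3+j\binom i3-2\binom i2\binom j2,$$
so $I_{(1,1,1,1)}(T)=\binom n4-3\Bq(T)$. The trees $\cG^t$ and $\cS^t$ have the same number of leaves, and the corollary follows from Theorem \ref{T1}.
\end{proof}

\section{Depth of a Typical Leaf}\label{S3}
In the rest of the paper, the rate $c$ is constant. Then $E\binom{n_u}k\sim e^{kcu}$ as $u\to\infty$, for each $k$.

We will use one more fact about the Yule--Harding tree on $k$ leaves. On the path to a given leaf, a clade of size $l'$ is followed by one of size $l<l'$ with probability
$$\frac{2l}{l'(l'-1)}=\frac2{l+1}\prod_{l<j<l'}\left(1-\frac2{j+1}\right).$$
So the sizes of the proper clades that contain the leaf form the set
\begin{equation}\label{chi}
\{l<k:\chi_l=1\},\qquad\text{where the $\chi_l$ are independent and $\chi_l\sim\mathrm{Bernoulli}\big(2/(l+1)\big)$.}
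\end{equation}
The depth of the leaf is $\sum_{l<k}\chi_l$, and its mean is $2(H_k-1)\leqslant\min(k-1,2\log k)$.

\subsection{A Lower Bound for the Sackin Index}
\begin{Lemma}\label{Lgap}
There exists $\delta>0$ such that $E[\Sac(\cG^t)]\geqslant(2c+\delta)te^{ct}$ for all large $t$.
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{hankel}
\lim_{u\to\infty}e^{-4cu}\big(\mu_1(u)\mu_3(u)-\mu_2(u)^2\big)>0.
\end{equation}
We have $\mu_1=e^{cu}$, and $\mu_2\sim e^{2cu}/(1+c)$ by (\ref{mu2}). Put $\mu_{11}=E\binom{n_u}2-\mu_2$. Let $\mu_{21}$ and $\mu_{111}$ be the expected numbers of triples of individuals that lie in exactly two and exactly three lineages of $\cN_u$. With $\lambda=\lambda_{3,3}\in[0,1]$, equation (\ref{ode}) gives
$$\mu_{111}'=(c-3+2\lambda)\mu_{111}+2c\mu_1\mu_{11},\qquad\mu_{21}'=(c-1)\mu_{21}+2c\mu_1\mu_2+3(1-\lambda)\mu_{111}.$$
Solving these linear equations, we find
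$$\lim_{u\to\infty}e^{-3cu}(\mu_{21}+\mu_{111})=\frac{2c}{(1+c)(2c+1)}\left(1+c\,\frac{2c+4-3\lambda}{2c+3-2\lambda}\right).$$
This is largest when $\lambda=0$. Since $\mu_3=E\binom{n_u}3-\mu_{21}-\mu_{111}$, the limit in (\ref{hankel}) is at least
$$\frac{5c+3}{(1+c)(2c+1)(2c+3)}-\frac1{(1+c)^2}=\frac{c^2}{(1+c)^2(2c+1)(2c+3)}>0.$$

Now take $\ba=(r,r,1,1)$, and write $q_r$ and $\Delta_r$ for the corresponding $q$ and $\Delta$. Let $\xi$ be a probability measure on $[r,1]$. Substituting $x-y=x(1-y)-y(1-x)$ in (\ref{Delta}) gives $\Delta_\xi(u)=2(\tilde\mu_1\tilde\mu_3-\tilde\mu_2^2)$, where
$$\tilde\mu_k=\int\frac{x^{k-1}}{(1-x)^{k-1}(1-rx)^2}\,\rho(dx),\qquad k=1,2,3.$$
The coefficient of $x^{i-1}$ in the integrand lies between $r^i\binom ik$ and $\binom ik$, and $r^j\leqslant\xi_j\leqslant1$ for all $j$. By the definition of $w_i$, it follows that
$$0\leqslant\mu_k(u)-\tilde\mu_k\leqslant E\left[(1-r^{n_u})\,n_u^k\right]\leqslant C(1-r)e^{(k+1)cu}.$$
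Together with (\ref{hankel}), this gives an $\epsilon>0$ such that $\Delta_r(u)\geqslant\epsilon e^{4cu}$ whenever $u$ is large and $1-r\leqslant\epsilon e^{-cu}$. By (\ref{qlow}), we have $q_r(u)\geqslant\epsilon'e^{4cu}$ in the same range, for some $\epsilon'>0$. For all other $r$ and $u$, we have $q_r(u)\geqslant0$. Hence $\int_0^1(1-r)^2q_r(u)\,dr\geqslant\epsilon''e^{cu}$ for large $u$, with $\epsilon''>0$. By (\ref{main}) and (\ref{sac}),
$$E[\Sac(\cG^t)]-E[2n_t(H_{n_t}-1)]\geqslant\tfrac12\epsilon''(t-O(1))e^{ct}.$$
The function $f(t)=E[2n_t(H_{n_t}-1)]$ solves $f'=cf+2ce^{ct}$ with $f(0)=0$. So $f(t)=2cte^{ct}$, and the lemma follows.
\end{proof}

\subsection{The Species Containing a Given Leaf}
We use the coalescent point process representation of the Yule tree \cite{LSt}. Let $(U_k)_{k\in\mathbb Z}$ be independent exponential variables with rate $c$. Place one species at each integer, and merge the species containing $k$ and $k+1$ at time $U_k$. Run the gene lineages in this tree as before. We call this the \emph{line model}, and we call the lineage of individual $0$ the \emph{tagged} lineage.

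At time $u$, the species that do not contain $0$ carry independent copies of $\cN_u$. The species containing $0$ absorbs a neighbour at rate $2c$. So its configuration $\hat\cN_u$ evolves as a $\Lambda$-coalescent to which an independent copy of $\cN_u$ is added at rate $2c$ at time $u$. Let $\hat N_u$ and $\hat n_u$ be its number of lineages and its total size. Then $E[\hat n_u]\leqslant2e^{cu}$. Let $D(u)$ be the number of ancestors of individual $0$ created by time $u$. The species containing $0$ at time $t$ has the law of $\cS^t$ biased by its size, with $0$ as a uniform leaf. Therefore
\begin{equation}\label{bias}
E[\Sac(\cG^t)]=e^{ct}E\left[D(t)+2(H_{\hat N_t}-1)\right].
\end{equation}
We also have the following \emph{restriction property}, in both the line model and the model of fixed age. If we keep one lineage from each species at time $v$, then the later genealogy of these lineages is a fresh copy of the model, independent of the histories inside the species before time $v$. In particular, $N_u$ is stochastically increasing in $u$.

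Put $m(u)=E[N_u]$.

\begin{Lemma}\label{Lcount}
If $c<c_*$, then $m$ is bounded. If $c\geqslant c_*$ and $\Lambda(\{1\})=0$, then the following hold.
\begin{enumerate}
\item[(a)] $m(u)\to\infty$, $0\leqslant(\log m)'\leqslant c$, and $\log m(u)=(c-c_*)u+o(u)$.
\item[(b)] There exists $\delta>0$ such that $P(N_u\geqslant m(u)/2)\geqslant\delta$ for all $u$.
\item[(c)] $E[\hat N_u]\leqslant(1+2c)m(u)$, and $\log\hat N_u-\log m(u)$ is tight as $u\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\gamma(b)=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}$ be the mean rate of decrease from $b$ lineages. We have $\gamma(1)=0$ and $\gamma(b+1)-\gamma(b)=E[\sum_{j<b}(1-X)^j]$. So $\gamma(b)\geqslant b-1$ and $\gamma(b)/b\to c_*$. By (\ref{ode}),
$$m'(u)=cm(u)-E[\gamma(N_u)].$$
If $c<c_*$, then $\gamma(b)\geqslant(c+\epsilon)b-C$ for some $\epsilon>0$, and so $m$ is bounded.

Suppose now that $c\geqslant c_*$ and $\Lambda(\{1\})=0$. Then $\Lambda(\{0\})=0$ and $c_*>1$. The function $\Phi(b)=\int(1-(1-p)^b)p^{-2}\Lambda(dp)$ is increasing and concave, with $\Phi(b)=o(b)$, $\Phi(1)=c_*$ and $\Phi(2)=2c_*-1$. Since $\gamma(b)=c_*b-\Phi(b)$,
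\begin{equation}\label{mode}
m'(u)=(c-c_*)m(u)+E[\Phi(N_u)].
\end{equation}
By Jensen's inequality, $c_*\leqslant E[\Phi(N_u)]\leqslant\Phi(m(u))$. This proves (a).

A $p$-merger turns $b$ lineages into $B+\one_{\{B<b\}}$ lineages, where $B$ is Binomial$(b,1-p)$. The expected number of ordered pairs of lineages afterwards is therefore at most $(1-p)^2b(b-1)+2b(1-(1-p)^b)$. Put $f(u)=E[N_u(N_u-1)]$, and fix $\epsilon\in(0,c-1)$. Since $2b\Phi(b)\leqslant\epsilon b(b-1)+C$, equation (\ref{ode}) gives
$$f'\leqslant(c-\Phi(2)+\epsilon)f+2cm^2+C.$$
As $m'\geqslant(c-c_*)m$ and $m\geqslant1$, we obtain $(f/m^2)'\leqslant(1-c+\epsilon)f/m^2+2c+C$. So $f/m^2$ is bounded, and (b) follows from the Paley--Zygmund inequality.

The bound $\frac d{du}E[\hat N_u]\leqslant2cm(u)-(E[\hat N_u]-1)$ gives $E[\hat N_u]\leqslant1+2cm(u)$. It remains to bound $\hat N_u/m(u)$ from below in probability. By (a) and (b), during $[u-K,u]$ groups of at least $e^{-cK}m(u)/2$ lineages are added at rate at least $2c\delta$. So at least one such group arrives, except with probability at most $e^{-2c\delta K}$. Condition on the times and parameters of the $p$-mergers in $[u-K,u]$. The lineages of the first such group then stay unmarked until time $u$ independently, each with probability at least $\prod(1-p)$, where the product is over these mergers. The law of the product does not depend on $u$, and the product is almost surely positive because $c_*<\infty$ and $\Lambda(\{1\})=0$. The law of large numbers now completes the proof of (c).
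\end{proof}

Put $t_s=c^{-1}\log s$. The next lemma transfers results from the line model to $\cG_s$.

\begin{Lemma}\label{Lcouple}
For each $\epsilon>0$, there are constants $K$ and $C$ with the following property. For all large $s$, the tree $\cG_s$ with a uniform leaf can be coupled with the line model so that, with probability at least $1-\epsilon$:
\begin{enumerate}
\item[(a)] the chosen leaf and individual $0$ have the same ancestors up to time $t_s-K$, with the same daughter clades;
\item[(b)] the chosen leaf has at most $C$ later ancestors if $c<c_*$, and at most $C\log s$ later ancestors if $c\geqslant c_*$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Repeat the construction on the cycle $\mathbb Z/s\mathbb Z$, using the $s$ variables $U_k$ nearest to $0$, and label the species in uniformly random order. While $k\geqslant2$ species remain, their cyclic order is uniform and each of the $k$ gaps between them closes at rate $c$. So a uniform pair merges at rate $ck$. The last gap closes at rate $c$, and we let this end the last species. This constructs $\cG_s$, and by rotation invariance we may take $0$ as the uniform leaf.

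Put $u=t_s-K$. Choose $K$ so that, with probability at least $1-\epsilon/2$ for large $s$, each half of the cycle next to $0$ contains a gap with $U_k>u$, and no gap of the cycle has $U_k>t_s+K$. On this event, the species containing $0$ is the same in both models up to time $u$. Using the same gene mergers in it gives (a).

On the same event, each species at time $u$ lies between two distinct gaps with $U_k>u$. So the expected total number of lineages at time $u$, restricted to this event, is at most $se^{-cu}m(u)=e^{cK}m(u)$. This number bounds the number of later ancestors, and $m$ is bounded if $c<c_*$. If $c\geqslant c_*$, the tagged lineage is marked on average $2Kc_*$ times during $[t_s-K,t_s+K]$. Each of these mergers, and the final joining, adds on average at most $2\log s$ ancestors. In both cases, (b) follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
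\begin{proof}[Proof of part (i)]
By Lemma \ref{Lcount}, the law of $N_u$ increases to a law $\nu$ with finite mean. Let $N^*$ be the Markov chain, started from $1$, that counts the lineages in a $\Lambda$-coalescent to which groups with law $\nu$ are added at rate $2c$. The law of $N_u^*$ increases with $u$, and its mean is bounded because $\gamma(b)\geqslant b-1$. So $N^*$ is positive recurrent, its stationary law $\pi$ has finite mean, and $N_u^*$ is stochastically dominated by $\pi$.

Let $D^*(u)$ count the ancestors of the initial lineage in this system. When there are $b$ lineages, both $D$ and $D^*$ increase at mean rate
$$g(b)=\sum_{k=2}^b\binom{b-1}{k-1}\lambda_{b,k}\cdot2(H_k-1)\leqslant\sum_{k=2}^b\binom{b-1}{k-1}(k-1)\lambda_{b,k}=b-1.$$
Define
$$\kappa=\frac1c\sum_b\pi(b)g(b)<\infty.$$
The renewal-reward theorem, applied to the returns of $N^*$ to $1$, gives $D^*(t)/t\to c\kappa$ almost surely and in $L^1$.

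Couple the two systems so that groups arrive at the same times and each group added to $\hat N$ is a subset of the group added to $N^*$. We can do this so that the two groups differ with probability tending to $0$ as $u\to\infty$. Let the smaller system be the restriction of the larger one, so that $\hat N\leqslant N^*$, and use the same resolutions whenever $\hat N=N^*$. We have $\hat N_u=N_u^*$ if $N^*$ visits $1$ during $[u-K,u]$ and all groups in this interval agree. Letting $u\to\infty$ and then $K\to\infty$ shows that $P(\hat N_u\ne N_u^*)\to0$. By uniform integrability,
$$E|D(t)-D^*(t)|\leqslant2\int_0^tE\left[N_u^*\one_{\{\hat N_u\ne N_u^*\}}\right]du=o(t).$$
Thus $D(t)/t\to c\kappa$ in $L^1$. By Lemma \ref{Lcouple}, $D_s/\log s\to\kappa$ in probability. Since $E[\hat N_t]$ is bounded, (\ref{bias}) gives $E[\Sac(\cG^t)]\sim c\kappa te^{ct}$. Lemma \ref{Lgap} now shows that $\kappa>2$.
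\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
The pairs $(u,p)$ for which the tagged lineage is marked in a $p$-merger at time $u$ form a Poisson process with intensity $du\,p^{-1}\Lambda(dp)$. Its total rate is $c_*$. At such a point, the number $k$ of marked lineages is $1+\mathrm{Binomial}(\hat N_{u-}-1,p)$, and the number of new ancestors is $Z_{u,p}=\sum_{l<k}\chi_l$, as in (\ref{chi}).

By Lemma \ref{Lcount}(c), we have $\log k/\log m(u)\to1$ in probability for each fixed $p$, and $E[(\log k-\log m(u))^+]\leqslant\log(2+2c)$ for all $p$. Given $k$, the mean of $Z_{u,p}$ is $2\log k+O(1)$ and its variance is at most $2\log k$. Therefore
\begin{equation}\label{Z}
E\left|Z_{u,p}-2\log m(u)\right|=o(\log m(u))\qquad\text{as }u\to\infty,
\end{equation}
for each $p$, and the left-hand side is at most $C(1+\log m(u))$ uniformly in $p$.

Put $M(t)=\int_0^t\log m(u)\,du$. Lemma \ref{Lcount}(a) gives $M(t)/t\to\infty$ and $M(t)\geqslant(\log m(t))^2/(2c)$. By (\ref{Z}), the compensation formula and dominated convergence, $D(t)$ differs in $L^1$ by $o(M(t))$ from the sum of $2\log m(u)$ over the Poisson points with $u\leqslant t$. This sum has mean $2c_*M(t)$ and variance at most $4c_*M(t)\log m(t)=o(M(t)^2)$. So $D(t)/M(t)\to2c_*$ in probability. Since $M(t-K)\sim M(t)$, Lemma \ref{Lcouple} gives
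$$D_s/M(t_s)\to2c_*\qquad\text{in probability}.$$
By Lemma \ref{Lcount}(a), $M(t)=\frac12(c-c_*)t^2+o(t^2)$. This proves (ii) and the first statement of (iii).

In the beta case, $\Phi(b)$ lies between two positive multiples of $b^\alpha$ for $b\geqslant1/2$. When $c=c_*$, equation (\ref{mode}) and Lemma \ref{Lcount}(b) give $\delta\Phi(m/2)\leqslant m'\leqslant\Phi(m)$. Hence $\log m(u)\sim(\log u)/(1-\alpha)$ and $M(t)\sim t\log t/(1-\alpha)$. This proves the last statement.
\end{proof}

\section{The Square-Root Law}\label{S4}
Throughout this section, $c>c_*$ and $\Lambda(\{1\})=0$. Put $\sigma=c-c_*$. We write $o_P(u)$ for a random term that, after division by $u$, tends to $0$ in probability as $u\to\infty$. By Lemma \ref{Lcount}, $\hat N_u=e^{\sigma u+o_P(u)}$.

\subsection{The Sizes of the Lineages in One Species}
\begin{Lemma}\label{Lsizes}
The following hold as $u\to\infty$.
\begin{enumerate}
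\item[(a)] Both $\hat n_u$ and the size of the tagged lineage are $e^{cu+o_P(u)}$.
\item[(b)] Let $\beta\in(0,1)$, and let $j=e^{\beta\sigma u+o_P(u)}$ be a random integer. Given $j$ and $\hat\cN_u$, choose $j$ untagged lineages uniformly without replacement. Their total size is $e^{\beta cu+o_P(u)}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first show that there exists $\delta>0$ such that, for all $u$,
\begin{equation}\label{big}
P\left(\cN_u\text{ has a lineage of size at least }\delta e^{cu}\right)\geqslant\delta.
\end{equation}
By (\ref{mu2}), the sum $\sum_li_l^2$ has mean $\mu_1+2\mu_2$, which is of order $e^{2cu}$. Its second moment is at most $E[n_u^4]=O(e^{4cu})$. By the Paley--Zygmund inequality, the sum exceeds a fixed multiple of $e^{2cu}$ with probability bounded below. Since $\max_li_l\geqslant\sum_li_l^2/n_u$ and $P(n_u>Ke^{cu})\leqslant1/K$, this proves (\ref{big}).

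The upper bounds in (a) follow from $E[\hat n_u]\leqslant2e^{cu}$. By (\ref{big}), a lineage of size at least $\delta e^{c(u-2K)}$ is added during $[u-2K,u-K]$, except with probability at most $e^{-2c\delta K}$. It merges with the tagged lineage by time $u$, except with probability at most $e^{-K}$. This proves (a).

For the lower bound in (b), fix $\beta'\in(0,\beta)$ and put $v=\beta'u$. At time $v$, keep the tagged lineage and the largest lineage of every other species. By the restriction property and (\ref{big}), the number of untagged lineages of $\hat\cN_u$ with size at least $\delta e^{cv}$ stochastically dominates a Binomial$(\hat N_{u-v}-1,\delta)$ variable. These lineages therefore make up a proportion at least $e^{-\sigma v+o_P(u)}$ of all the lineages. Since $\beta'<\beta$, the sample contains one of them with probability tending to $1$.

For the upper bound, fix $\beta''\in(\beta,1)$, and put $v=\beta''u$, $h=e^{cv}$ and
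$$F(\cN)=\sum_l\min(i_l,h).$$
This function is additive over unions and does not increase at mergers. By Jensen's inequality, its mean after a $p$-merger is at most $(1-p)F+\min(pF,h)$. We integrate against $p^{-2}\Lambda(dp)$, bounding the minimum by $pF$ for small $p$ and by $h$ otherwise. For every $\epsilon>0$, this gives
$$\mathcal LF\leqslant-(c_*-\epsilon)F+C_\epsilon h,$$
where $C_\epsilon$ does not depend on $h$. For $t\leqslant v$, we have $E[F(\cN_t)]\leqslant E[n_t]\leqslant h$. By (\ref{ode}), it follows that $E[F(\cN_t)]\leqslant C_\epsilon'he^{(\sigma+\epsilon)(t-v)}$ for $t\geqslant v$. Therefore
$$E[F(\hat\cN_u)]\leqslant1+2c\int_0^uE[F(\cN_t)]\,dt\leqslant he^{\sigma(u-v)+o(u)}.$$
Given $j$ and $\hat\cN_u$, the value of $F$ on the sample has mean at most
$$\frac{jF(\hat\cN_u)}{\hat N_u-1}\leqslant he^{(\beta-\beta'')\sigma u+o_P(u)}.$$
So $F$ is less than $h$ on the sample with probability tending to $1$. In that case no size is truncated, and the total size is less than $h$. Letting $\beta'\uparrow\beta$ and $\beta''\downarrow\beta$ proves (b).
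\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\begin{proof}[Proof of Theorem \ref{T4}]
Call $\log\min(L_v,R_v)/\log(L_v+R_v)$ the \emph{exponent} of the vertex $v$. Fix $x\in(0,1)$. Consider a $p$-merger at time $u$ in which the tagged lineage is marked, and let $Z^x_{u,p}$ be the number of new ancestors with exponent at most $x$. We claim that, for fixed $p$,
\begin{equation}\label{Zx}
Z^x_{u,p}=2\sigma xu+o_P(u).
\end{equation}

The number of marked lineages is $k=e^{\sigma u+o_P(u)}$. Take the variables $\chi_l$ in (\ref{chi}) to be defined for all $l\geqslant1$ and independent of $k$ and of the configuration. Each $l<k$ with $\chi_l=1$ corresponds to one new ancestor. Its daughter on the tagged side contains $l$ of the marked lineages. Its other daughter contains $j$ of them, where $l+j$ is the next index with $\chi_{l+j}=1$, or $l+j=k$ if there is no such index below $k$. Given $j$ and the configuration, these $j$ lineages are a uniform sample of the untagged ones.

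Fix $\epsilon>0$, and suppose that $e^{\epsilon\sigma u}\leqslant l\leqslant e^{(1-\epsilon)\sigma u}$. Then $k\geqslant2l$ with probability tending to $1$. On this event, for every integer $K\geqslant2$, (\ref{chi}) shows that $j\leqslant l/K$ has conditional probability at most $2/K$, and $j>Kl$ has conditional probability at most $1/K$. So $\log j=\log l+o_P(u)$. By Lemma \ref{Lsizes}, the other daughter has $\exp((c/\sigma)\log l+o_P(u))$ leaves, while the tagged daughter and the whole clade have $e^{cu+o_P(u)}$ leaves. Hence, given $\chi_l=1$, the exponent is
$$\frac{\log l}{\sigma u}+o_P(1).$$
This is uniform over $l$ in the stated range, because every sequence of choices has a subsequence along which $\log l/(\sigma u)$ converges to some $\beta\in(0,1)$.

It follows that the expected number of ancestors in this range whose exponent differs from $\log l/(\sigma u)$ by more than $\epsilon$ is $o(u)$. For each $y\geqslant0$, we have $\sum_{l\leqslant e^{y\sigma u}}\chi_l=2y\sigma u+o_P(u)$. In particular, the ancestors outside the range number at most $4\epsilon\sigma u+o_P(u)$. Letting $\epsilon\to0$ proves (\ref{Zx}).

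Since $0\leqslant Z^x_{u,p}\leqslant Z_{u,p}$, equation (\ref{Z}) shows that (\ref{Zx}) also holds in $L^1$, with a bound that is uniform in $p$. We now sum over the Poisson points exactly as in the proof of Theorem \ref{T3}(ii). The number of ancestors of individual $0$ that are created by time $t$ and have exponent at most $x$, divided by $t^2$, tends to $xc_*\sigma$ in probability. Also $D(t)/t^2\to c_*\sigma$ in probability. By Lemma \ref{Lcouple}, the proportion of the ancestors of a uniform leaf of $\cG_s$ that have exponent at most $x$ tends to $x$ in probability. Taking expectations proves the theorem.
\end{proof}

\end{document}
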